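\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\std}{\xi_{\mathrm{std}}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\sg}{\operatorname{sg}}

\title[Open books that remain non-positive]{Stein-fillable open books that remain non-positive under stabilisations of bounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Stein-fillable contact 3-manifold with a supporting open book of genus $g\geqslant 1$ has, for each $k$, another one of genus $g$ none of whose positive stabilisations of genus at most $g+k$ admits a positive factorisation. No bound is placed on the number of stabilisations. The result applies with $g=1$ to the standard contact sphere, which already has a non-positive open book whose page is a three-holed torus.
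\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Call an open book \emph{positive} if its monodromy is a product of right-handed Dehn twists. By the work of Giroux~\cite{Giroux}, Loi and Piergallini~\cite{LP}, and Akbulut and \"Ozba\u{g}c\i~\cite{AO}, a closed contact 3-manifold is Stein-fillable exactly when it is supported by a positive open book. Any two supporting open books have a common positive stabilisation, and stabilising preserves positivity. Every open book of a Stein-fillable contact manifold therefore becomes positive after enough stabilisations, but the correspondence does not say how far one has to go.

For planar pages, Wendl~\cite{Wendl} proved that no stabilisation is needed. Non-positive Stein-fillable open books of genus two were found by Wand~\cite{Wand} and by Baker, Etnyre and Van Horn-Morris~\cite{BEV}, whose examples include one for the standard sphere. Write $\Sigma_{g,n}$ for the surface of genus $g$ with $n$ boundary components. Lisca~\cite{Lisca} showed that there are no examples with page $\Sigma_{1,1}$ among Heegaard Floer $L$-spaces. The first examples of genus one are due to Brejevs and Wand~\cite{BW}: they have page $\Sigma_{1,2}$ and support surgeries on the right-handed trefoil. A later preprint of the same authors~\cite{BW2} concerns the page $\Sigma_{1,1}$.

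These counterexamples live on particular contact manifolds, and the obstructions apply to the given open book. We show that non-positivity occurs for every Stein-fillable contact manifold, in every positive genus in which it has an open book. It can moreover be made to survive arbitrarily many stabilisations, as long as the genus stays below a prescribed bound. From now on, a \emph{stabilisation} is the result of any finite, possibly empty, sequence of positive Hopf plumbings.

\begin{thm}
\label{thm:main}
Let $(Y,\xi)$ be a closed connected contact 3-manifold supported by an open book with page $\Sigma_{g,n_0}$, where $g\geqslant 1$. Let $k\geqslant 0$ and $n\geqslant n_0+8k+4$. Then $(Y,\xi)$ is supported by an open book $(\Sigma_{g,n},\varphi)$ that has no positive stabilisation of genus at most $g+k$ whose monodromy admits a positive factorisation. For $(S^3,\std)$ and $g=1$, the conclusion holds for all $n\geqslant 8k+3$.
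\end{thm}

Taking $k=0$ gives an open book of $(S^3,\std)$ with page $\Sigma_{1,3}$ that is not positive and cannot be made positive within genus one. For a Stein-fillable open book, define its \emph{positivity genus} to be the least genus of a stabilisation whose monodromy admits a positive factorisation. This is finite, as explained above. Let $\sg(\xi)$ be the least genus of an open book supporting $\xi$; by stabilising, every genus $g\geqslant\sg(\xi)$ occurs. Theorem~\ref{thm:main} and Wendl's theorem give the following dichotomy.

\begin{cor}
\label{cor:dichotomy}
Let $(Y,\xi)$ be Stein-fillable and let $g\geqslant\sg(\xi)$. If $g=0$, every supporting open book of genus $g$ is positive. If $g\geqslant 1$, the positivity genus is unbounded on the supporting open books of genus $g$, and hence so is the number of Hopf plumbings needed to make them positive.
\end{cor}

\begin{rem}
Stenhede has announced a proof that $\sg(\xi)\leqslant 1$ for all $\xi$ (\cite{Stenhede}; see also~\cite[Section~1]{Farkas}). Granted this, one may take $g=1$ for every Stein-fillable contact manifold. Our proofs do not use that result.

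The number of binding components in Theorem~\ref{thm:main} grows linearly with $k$, and we do not know whether the positivity genus can be unbounded on a fixed page. In particular, we do not settle the question of Baader and Misev~\cite{BM} on stabilisation heights of quasipositive fibre surfaces of fixed topological type. Nor do we know whether $(S^3,\std)$ has a non-positive open book with page $\Sigma_{1,2}$.
\end{rem}

The obstruction is four-dimensional. Capping off the binding, as in~\cite{Eliashberg}, turns a positive factorisation into a closed Lefschetz fibration with a section. A $(-1)$-sphere that misses a fibre can meet this section algebraically at most once, and we build bindings that force it to do so twice. The model is the exceptional curve in the blow-up of the cusp $y^2=x^3$, a picture familiar from the work of de Jong and van Straten~\cite{dJvS}. To realise it, we start from the transverse $(+5)$-surgery on the trefoil used in~\cite{BW} and add a second surgery, on a braid axis, which brings us back to the standard sphere.

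Section~\ref{sec:defs} collects the facts we need about open books, closed braids and transverse surgery. In Section~\ref{sec:family} we construct the open book of the sphere and insert copies of it into an arbitrary open book without raising the genus. Section~\ref{sec:non-positive} establishes the obstruction and proves Theorem~\ref{thm:main}.

\section{Basic definitions}
\label{sec:defs}

All manifolds are oriented, and maps are composed from right to left. We write $\tau_c$ for the right-handed Dehn twist about a curve $c$. The manifold of an open book $(\Sigma,\varphi)$ is obtained from $\Sigma\times[0,1]/(x,1)\sim(\varphi(x),0)$ by filling in the binding. A contact form $\lambda$ is \emph{adapted} to the open book if it is positive on the binding and $d\lambda$ is positive on the interiors of the pages; the open book then \emph{supports} $\ker\lambda$. A curve on a page, or a component of the binding, inherits a \emph{page framing}.

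Let $\Sigma_i\subset Y_i$, for $i=1,2$, be pages of open books supporting $\xi_i$. A \emph{Murasugi sum} is the union of $\Sigma_1$ and $\Sigma_2$ along a common polygon whose sides lie alternately in $\partial\Sigma_1$ and $\partial\Sigma_2$. It is embedded in $Y_1\#Y_2$ with the polygon on the summing sphere and with the rest of $\Sigma_1$ and $\Sigma_2$ on opposite sides of that sphere. It is the page of an open book~\cite{Gabai}, and by a theorem of Torisu~\cite{Torisu} this open book supports $\xi_1\#\xi_2$.

A positive Hopf plumbing is a special case, in which a 1-handle is added to the page and the old page remains embedded in the new one. We call the plumbing \emph{splitting} if both feet of the handle lie on the same boundary component, and \emph{merging} otherwise. A splitting plumbing preserves the genus and replaces one boundary component by two. A merging plumbing raises the genus by one.

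A \emph{closed braid} is a link in the complement of the binding that is positively transverse to the pages. It is described, up to conjugation, by its \emph{pointed monodromy}, a mapping class of the page with marked points. It is \emph{pure} if each marked point is fixed. For an arc $a$ joining two marked points, $h_a$ denotes the positive half twist, which exchanges the ends of $a$ anticlockwise. A closed braid determines a transverse link up to transverse isotopy, and a closed braid that is already transverse represents that class~\cite{Pavelescu}.

We use Markov moves in the following form~\cite{Pavelescu,IK}. Suppose that $\Phi$ is the identity near an arc $e$ from the boundary to a marked point $p$. Let $a$ be an arc from $p$ to another marked point, meeting $e$ only at $p$. Let $L$ be the closed braid obtained from $\Phi$ by forgetting $p$. Then the closure of $\Phi h_a$ is transversely isotopic to $L$. The closure of $\Phi h_a^{-1}$ is smoothly isotopic to $L$ and, in $S^3$, its self-linking number is smaller by two.

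Finally, we recall \emph{inadmissible transverse surgery}~\cite{Gay,Conway}. A transverse knot has a neighbourhood $D^2\times S^1$ with contact structure $\ker(dt+\rho\,d\vartheta)$, where $(\sqrt{\rho},\vartheta)$ are polar coordinates on $D^2$. Replace the core by a torus $\{\rho=0\}$. Continue the torus-invariant contact structure to negative $\rho$ until the planes first become tangent to the curves of the surgery slope, and collapse those curves. For a link, one does this on each component. Up to contactomorphism, the result depends only on the slopes and on the transverse isotopy class of the link.

\section{A family of open books with obstructive bindings}
\label{sec:family}

The aim of this section is to construct open books whose bindings contain many disjoint sets of the following kind.

\begin{defn}
Let $\KK$ be a set of binding components of an open book on $Y$. Let $W_\KK$ be the cobordism obtained from $Y\times[0,1]$ by attaching a 2-handle along each member of $\KK$ in $Y\times\{1\}$, with its page framing. We call $\KK$ \emph{obstructive} if $W_\KK$ contains a smoothly embedded sphere of self-intersection $-1$ whose algebraic intersection number with one of the cocores has absolute value at least two.
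\end{defn}

\subsection{Surgery on a pure closed braid}

We begin with the standard converse to capping off a binding component; compare~\cite{BE}.

\begin{lem}
\label{lem:puncture}
Let $L$ be a pure closed braid with $m$ components in an open book with page $\Sigma_{g,n}$. The result of inadmissible transverse surgery on $L$, with any integral slopes, is supported by an open book with page $\Sigma_{g,n+m}$. The new binding components are the cores of the surgery tori, and their page framings are given by the meridians of $L$.
\end{lem}

\begin{proof}
Choose the pointed monodromy to be the identity on a small disc about each marked point. After composing with twists about these discs, we may assume that the resulting product framings of $L$ are the surgery slopes. Carry out the Thurston--Winkelnkemper construction~\cite{TW} with a Liouville form equal to $\rho\,d\vartheta$ on each disc. This gives an adapted form equal to $N\,dt+\rho\,d\vartheta$ near $L$, where $N>0$ and the pages are the level sets of $t$.

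Continue this form over $-\varepsilon\leqslant\rho\leqslant 0$ as $u(\rho)\,dt+\rho\,d\vartheta$. Here $u$ is non-decreasing, $u=N$ near $0$, and $u=\rho+\varepsilon$ near $-\varepsilon$. The form is contact because $u-\rho u'>0$. Collapsing the $t$-circles at $\rho=-\varepsilon$ performs the surgery. The differential of the form restricts to $d\rho\wedge d\vartheta$ on the extended pages. The form is positive on the new binding, which is oriented by $-\partial_\vartheta$. It is therefore adapted. The pages meet the tori $\{\rho=\mathrm{const}\}$ in $\vartheta$-circles, which are meridians of $L$.
\end{proof}

\subsection{Transverse surgery on a trefoil and its braid axis}

In the unit sphere $S^3\subset\mathbb{C}^2$, consider
\[
T=\{y^2=x^3\}\qquad\text{and}\qquad A=\{x=0\}.
\]
Thus $T$ is a right-handed trefoil, $A$ is an unknot, and their linking number is two. Write $\theta_x=\arg x$ and $\theta_y=\arg y$. The contact form
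\[
\lambda=\frac{|x|^2\,d\theta_x+|y|^2\,d\theta_y}{2|x|^2+3|y|^2}
\]
defines $\std$ and has Reeb flow $(x,y)\mapsto(e^{2it}x,e^{3it}y)$. Both $T$ and $A$ are Reeb orbits, and $A$ has self-linking number $-1$. The flow multiplies $f=y^2-x^3$ by $e^{6it}$. Hence $\lambda$ is adapted to the open book $\arg f$, which has binding $T$ and page $\Sigma_{1,1}$. We call this the \emph{trefoil open book}.

\begin{lem}
\label{lem:sphere}
Inadmissible transverse surgery with slope $+1$ on $A$ and slope $+5$ on $T$ yields $(S^3,\std)$.
\end{lem}

\begin{proof}
Away from $\{y=0\}$, we have $\std=\ker(d\theta_y+\rho\,d\theta_x)$ with $\rho=|x|^2/|y|^2$. The $(+1)$-surgery on $A$ extends this formula to $\rho\geqslant-1$ and collapses the orbits of $\partial_{\theta_x}+\partial_{\theta_y}$ at $\rho=-1$. In the coordinates $\rho'=\rho+1$, $\theta_x$ and $\theta_y'=\theta_y-\theta_x$, the form becomes $d\theta_y'+\rho'\,d\theta_x$. So the result is again the standard sphere, and the new core $A'=\{\rho'=0\}$ occupies the position of $A$.

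The knot $T$ lies on a torus $\{\rho=\mathrm{const}\}$, where it is given by $(\theta_x,\theta_y)=(2t,3t)$. In the new coordinates it is $(\theta_x,\theta_y')=(2t,t)$. Letting $\rho'$ decrease to zero gives a transverse isotopy from this curve to $A'$. Relative to the Seifert framing, the framing induced by the torus is $6$ before the surgery and $2$ after it, so the slope $+5$ becomes $+1$. The second surgery is therefore a repetition of the first.
\end{proof}

\begin{lem}
\label{lem:pure}
The link $T\cup A$ is transversely isotopic to a pure closed braid in the trefoil open book.
\end{lem}

\begin{proof}
On $A$ we have $\arg f=2\theta_y$, so $A$ is a closed braid with two strands. We find its pointed monodromy, move $T$ off the binding, and then remove one strand of $A$.

\emph{Step 1.} The knot $A$ bounds the disc $D=\{x\in[0,1]\}$, which we parametrise by $y$. Put $y^2=se^{i\omega}$ and $u(s)=(1-s)^{3/2}$, so that $f|_D=se^{i\omega}-u(s)$. The binding meets $D$ transversely and positively in two points. For $0<s<1$ we compute
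\[
|f|^2\,\partial_\omega\arg f=s(s-u\cos\omega),\qquad
|f|^2\,\partial_s\arg f=(su'-u)\sin\omega .
\]
As $su'-u<0$, these expressions vanish together only where $f=0$. Thus the only critical point of $\arg f$ on $D$ is $y=0$, and it is a non-degenerate saddle. It follows that every page but one meets $D$ in two disjoint arcs $e_1$ and $e_2$, which join the binding to the two points $p_1$ and $p_2$ of $A$ on that page. In the language of~\cite{IK}, the disc $D$ is a single $aa$-tile.

As the page varies, the two arcs move by an isotopy except at the saddle, where they are reconnected and exchange their endpoints on $A$. This reconnection has the effect of a half twist. The pointed monodromy of $A$ is therefore $\varphi h_a^{\pm1}$, where $\varphi$ is the identity near $e_1\cup e_2$ and the boundary, and $a$ is an arc from $p_2$ to $p_1$ with interior disjoint from $e_1\cup e_2$. Either sign exhibits $A$ as a Markov stabilisation of an unknot. The negative sign would give $A$ self-linking number at most $-3$, by the Bennequin inequality. Hence the pointed monodromy is $\varphi h_a$.

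\emph{Step 2.} On a thin torus around $T$, take a curve that runs once positively along $T$ and once positively through the pages. It is $C^1$-close to $T$, so it is transversely isotopic to $T$ in the complement of $A$. It is also a closed braid with one strand. Thus $T\cup A$ is transversely isotopic to the closure of
\[
\Phi=\varphi\,\pi\,h_a ,
\]
where $\pi$ drags a third marked point $q$ once around a thin collar of the boundary, in the direction of the boundary orientation.

\emph{Step 3.} Identify a neighbourhood of $e_2$ with part of the upper half-plane, so that $e_2$ is vertical and $a$ leaves $p_2$ upwards. Place $q$ just to the left of $e_2$. Then $\pi$ drags $q$ to the right, passing below $p_2$. Let $\pi'$ drag $q$ along the same loop, modified to pass above $p_2$, and let $b$ be the straight segment from $q$ to $p_2$. Since $h_b^2$ drags $q$ once anticlockwise around $p_2$, we have $\pi=\pi'h_b^2$. Therefore
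\[
\Phi=\varphi\,\pi'h_b^2h_a=\varphi\,\pi'h_ah_{b'}^2,\qquad\text{where } b'=h_a^{-1}(b).
\]
The clockwise half twist $h_a^{-1}$ carries $p_2$ to $p_1$ along the left-hand side of $a$. So $b'$ runs from $q$ to $p_1$ along that side, and is disjoint from $e_2$.

Now $\Phi$ is conjugate to $\Phi_0h_a$, where $\Phi_0=h_{b'}^2\varphi\pi'$ is the identity near $e_2$ and fixes both $q$ and $p_1$. By the positive Markov move, $T\cup A$ is transversely isotopic to the closure of $\Phi_0$ with $p_2$ forgotten. This closed braid is pure.
\end{proof}

\begin{prop}
\label{prop:model}
There is an open book $(\Sigma_{1,3},\psi)$ supporting $(S^3,\std)$ in which two of the three binding components form an obstructive set.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:puncture} to the pure closed braid of Lemma~\ref{lem:pure}, with slope $+1$ on $A$ and slope $+5$ on $T$. The resulting open book has page $\Sigma_{1,3}$, and it supports $(S^3,\std)$ by Lemma~\ref{lem:sphere}. Let $\KK$ consist of the two new binding components.

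Let $V$ be the trace of the surgery, that is, $S^3\times[0,1]$ with 2-handles attached along $A$ and $T$ with framings $+1$ and $+5$. The page framings of $\KK$ are the meridians of $A$ and $T$. Hence $W_\KK$ is $V$ turned upside down and given the opposite orientation. One cocore of $W_\KK$ is the union of $T\times[0,1]$ and the core of the handle of $V$ attached along $T$.

Let $R$ be the union of $D\times\{\frac12\}$, the annulus $A\times[\frac12,1]$, and the core of the handle attached along $A$. After smoothing corners, $R$ is an embedded sphere. Its self-intersection is $+1$ in $V$, and so $-1$ in $W_\KK$. It meets the above cocore in the two points $(D\cap T)\times\{\frac12\}$, which have the same sign.
\end{proof}

\begin{rem}
Capping off the binding component dual to $A$ undoes the surgery on $A$. What remains is an open book with page $\Sigma_{1,2}$ for the $(+5)$-surgery on the trefoil, the lens space that underlies the examples of~\cite{BW}.
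\end{rem}

\subsection{Murasugi sums that preserve the genus}

Orbegozo Rodriguez and Stenhede~\cite{OS} proved that the support genus of a connected sum is at most the larger of the support genera of the summands. We need a form of their statement that keeps track of the binding, and we prove it directly.

\begin{lem}
\label{lem:sum}
Suppose that $(Y,\xi)$ is supported by an open book with page $\Sigma=\Sigma_{g,n}$, where $g\geqslant1$. Suppose also that its binding contains $m\geqslant0$ pairwise disjoint obstructive sets, together with a component $B$ belonging to none of them. Then the same holds with $n$ replaced by $n+4$ and $m$ by $m+1$.
\end{lem}

\begin{proof}
Let $\Sigma^\circ$ be obtained from $\Sigma$ by capping off every boundary component except $B$. Present $\Sigma^\circ$ as a disc $P$ with $2g$ bands, the first two of which have interlaced feet. We may arrange that all the capping discs lie in the interiors of the bands. Let $\widehat\Sigma$ be the closed surface obtained by capping off $B$ as well.

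Inside $\widehat\Sigma$, attach two further bands to $P$, running parallel to the first two bands and disjoint from all the others. Their feet are also interlaced, so together with $P$ they form a one-holed torus. Remove two open discs from the interior of one of the new bands. Identify the resulting surface $\Sigma^*$ with the page of Proposition~\ref{prop:model}, so that the two holes correspond to the obstructive set.

The surfaces $\Sigma$ and $\Sigma^*$ intersect in $P$, and their union is a Murasugi sum along $P$. The associated open book supports $(Y,\xi)\#(S^3,\std)=(Y,\xi)$. Its page contains $\Sigma$ and lies in $\widehat\Sigma$, so it has genus $g$. Its first Betti number exceeds that of $\Sigma$ by four, so it has $n+4$ boundary components.

The polygon $P$ misses the members of all $m+1$ obstructive sets. These therefore remain binding components, with the same page framings, and each set lies in its original summand. The sphere that makes such a set obstructive can, by general position, be moved off $\{\mathrm{pt}\}\times[0,1]$, where $\mathrm{pt}$ is the point at which the connected sum is formed. It thus survives in the new cobordism, with the same intersection numbers. Finally, any boundary component of the new page that meets $P$ belongs to none of the $m+1$ sets.
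\end{proof}

\section{Non-positivity of the stabilisations}
\label{sec:non-positive}

In this section we show that an obstructive set rules out positive factorisations, and that it continues to do so until a merging plumbing reaches it. Our Lefschetz fibrations have at most one critical point on each fibre. Their vanishing cycles are allowed to be null-homotopic.

We use two results from symplectic topology.
\begin{enumerate}
\item A closed Lefschetz fibration $X\to S^2$ whose fibre is non-zero in $H_2(X;\mathbb{R})$ carries a symplectic form taming an almost complex structure for which the projection is holomorphic. This is Gompf's construction; see~\cite{Gompf} and~\cite[Section~10.2]{GS}.
\item Let $X$ be a closed symplectic 4-manifold with $b_2^+(X)>1$. Every smoothly embedded sphere of self-intersection $-1$ is homologous, up to sign, to a symplectically embedded sphere~\cite{Taubes,Li}. The class of the latter has an embedded $J$-holomorphic representative for generic tame $J$~\cite{McDuff}. By Gromov compactness, for every tame $J$ it is represented by a connected union of $J$-holomorphic spheres, possibly multiply covered.
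\end{enumerate}

\begin{lem}
\label{lem:exceptional}
Let $X\to S^2$ be a closed Lefschetz fibration with $b_2^+(X)>1$, with fibre $F$ of positive genus, and with a section $S$. If $R\subset X$ is a smoothly embedded sphere with $R\cdot R=-1$ and $R\cdot F=0$, then $|R\cdot S|\leqslant1$.
\end{lem}

\begin{proof}
Since $F\cdot S=1$, fact (1) provides a tame $J$ for which the projection is holomorphic. By fact (2), we may orient $R$ so that $[R]$ is represented by a connected union of $J$-holomorphic spheres. Each of these projects to $S^2$ with non-negative degree, and the degrees add up to $R\cdot F=0$. So each projects to a point, and by connectedness they all lie in one fibre.

If this fibre were irreducible, then $[R]$ would be a multiple of $[F]$ and would have square zero. The fibre therefore has two components. Their genera add up to the genus of $F$, so at most one of them is a sphere, and only that component $C$ can be the image of a non-constant holomorphic sphere. Thus $[R]$ is a positive multiple of $[C]$, and $R\cdot R=-1$ forces $[R]=[C]$. A section meets each fibre once, transversely and at a regular point, so $C\cdot S\in\{0,1\}$.
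\end{proof}

Given a sequence of plumbings, we follow a binding component $K$ through it by means of its \emph{descendants}. At the start, the only descendant of $K$ is $K$ itself. When a splitting handle is attached to a descendant, that descendant is replaced by the two resulting components. A component created by a merging handle is not a descendant of anything. At each stage, then, a binding component descends from at most one of the original components.

\begin{prop}
\label{prop:obstruction}
Let $(\Sigma,\varphi)$ be an open book of positive genus with an obstructive set $\KK$. Let $(\Sigma',\varphi')$ be a stabilisation in which no merging handle has a foot on a descendant of a member of $\KK$. Then $\varphi'$ does not admit a positive factorisation.
\end{prop}

\begin{proof}
Let $Y$ be the underlying 3-manifold, so that $\Sigma\subset\Sigma'\subset Y$. For each $K\in\KK$, let $\kappa_K$ be a copy of $K$ pushed slightly into $\Sigma$. With their page framings, the curves $\kappa_K$ form a framed link isotopic to $\KK$.

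Initially $\kappa_K$ cuts off a collar of $K$. By hypothesis, only splitting handles are ever attached to this collar or to the surfaces that grow from it. Hence $\kappa_K$ cuts off a \emph{planar} subsurface of $\Sigma'$, whose other boundary components are the descendants of $K$. These subsurfaces are pairwise disjoint. In the closed surface $F$ obtained by capping off all of $\partial\Sigma'$, the curves $\kappa_K$ therefore bound pairwise disjoint discs $\Delta_K$.

Choose a $(-1)$-sphere $R\subset W_\KK$ and a component $K_0\in\KK$ such that $R$ meets the cocore of the handle on $K_0$ with algebraic multiplicity at least two in absolute value. Choose also a descendant $\delta$ of $K_0$ in $\partial\Sigma'$. Suppose, for a contradiction, that $\varphi'$ has a positive factorisation $w$. Let $Z\to D^2$ be the corresponding Lefschetz fibration, with fibre $\Sigma'$ and with the open book $(\Sigma',\varphi')$ on its boundary $Y$.

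\emph{Step 1: closing up $Z$.} Let $F^\circ$ be $\Sigma'$ with every boundary component except $\delta$ capped off. It has positive genus, so its mapping class group is generated by twists about non-separating curves. By the chain relation, $\tau_c^{-1}\tau_\delta$ is a product of right-handed twists for each such curve $c$. As $\tau_\delta$ is central, any positive word can be extended to a positive factorisation of a power of $\tau_\delta$.

Apply this to $w(\tau_\alpha\tau_\beta)^{12}$, where $\alpha,\beta\subset F^\circ$ intersect once. We obtain a Lefschetz fibration $X\to S^2$ with fibre $F$, and a section $S$ through the centre of the disc that caps off $\delta$. Over $D^2\subset S^2$, the manifold $X$ is $Z$ with its fibres capped off. In particular, $Z\subset X$ and $Z\cap S=\varnothing$. The subword $(\tau_\alpha\tau_\beta)^{12}$, supported in a one-holed torus, gives a copy in $X$ of the complement of a fibre and a section in the elliptic K3 surface. Hence $b_2^+(X)\geqslant2$.

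\emph{Step 2: embedding $W_\KK$.} The page $\Sigma'$ lies over a point $z_0\in\partial D^2$. Trivialise $X$ near $z_0$ so that the caps and $S$ are products. Let $\ell$ be a short radial arc from $z_0$ to a point $z_1$ outside $D^2$. After smoothing corners, the surfaces
\[
(\kappa_K\times\ell)\cup(\Delta_K\times\{z_1\}),\qquad K\in\KK,
\]
are disjoint embedded discs that meet $Z$ exactly in the curves $\kappa_K$. A vector field on the base normal to $\ell$ lifts to a nowhere-zero normal field on each disc, and along $\kappa_K$ this field is normal to the page. Thin neighbourhoods of the discs are therefore 2-handles attached to $Z$ with the page framings. Together with a collar of $Y$ in $Z$, they form an orientation-preserving copy of $W_\KK$ in $X$.

\emph{Step 3: the contradiction.} This copy of $W_\KK$ misses the fibre over any point outside a small neighbourhood of $D^2\cup\ell$, so $R\cdot F=0$. The section $S$ misses $Z$. It meets the disc for $K_0$ transversely in one point, and it misses the other discs. Thus $S\cap W_\KK$ is a cocore of the handle on $K_0$, and $|R\cdot S|\geqslant2$. This contradicts Lemma~\ref{lem:exceptional}.
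\end{proof}

It remains to count how many obstructive sets a stabilisation of small genus can reach.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:sum} to the given open book $2k+1$ times. The result supports $(Y,\xi)$, has page $\Sigma_{g,n_0+8k+4}$, and has $2k+1$ pairwise disjoint obstructive sets in its binding. For $(S^3,\std)$ and $g=1$, start instead from Proposition~\ref{prop:model} and apply the lemma $2k$ times. This gives the page $\Sigma_{1,8k+3}$, again with $2k+1$ such sets.

A stabilisation of genus at most $g+k$ involves at most $k$ merging handles, which have at most $2k$ feet between them. Each foot lies on a descendant of a member of at most one of the obstructive sets. So at least one of the $2k+1$ sets satisfies the hypothesis of Proposition~\ref{prop:obstruction}, and the monodromy of the stabilisation has no positive factorisation.

To reach any larger number $n$ of boundary components, perform splitting plumbings on this open book. They preserve the genus and the contact structure. Every stabilisation of the result is also a stabilisation of the open book just constructed, so the conclusion persists.
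\end{proof}

\end{document}
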